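\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\op}{{\rm op}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[The H\"ormander-Mikhlin theorem for free products]{A short proof of the H\"ormander-Mikhlin multiplier theorem for free groups and amalgamated free products}
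\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mei, Ricard and Xu proved that bimodular maps which are uniformly completely bounded on $L_2$ and $L_p$ of the factors of an amalgamated free product, $1<p<\infty$, induce a completely bounded map on $L_p$ of the product when they are applied to the first $d$ letters of each reduced word. They deduced a H\"ormander-Mikhlin theorem for free groups. We give a short proof of the free product theorem whose only analytic tools are orthogonality in $L_2$, H\"older's inequality, duality and complex interpolation. It does not need the free Hilbert transforms, the Khintchine and Rosenthal inequalities for free chaos, or the theory of Hilbert modules.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The H\"ormander-Mikhlin theorem is the standard test for the $L_p$-boundedness of a Fourier multiplier. Its periodic version concerns symbols $m:\Z^d\to\mathbb C$ whose forward differences satisfy
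\begin{equation}\label{HM}
\sup_{k\in\Z^d}|k|^{|\alpha|}\,|\Delta^\alpha m(k)|<\infty\qquad\text{for } 0\le|\alpha|\le[\tfrac d2]+1 .
\end{equation}
The multiplier $T_m$ with such a symbol is bounded, and even completely bounded, on $L_p(\T^d)$ for $1<p<\infty$.

For a nonabelian discrete group, the torus gives way to the group von Neumann algebra, and such tests are much scarcer. Junge, Mei and Parcet \cite{JMP14} found one for symbols that factor through a finite dimensional cocycle. On free groups the subject goes back to Haagerup \cite{Ha79} and was long centered on radial symbols. Mei and Ricard \cite{MR17} went beyond these with the free Hilbert transforms, which they bounded by a version of Cotlar's identity \cite{Co55}. Mei and Xu \cite{MX19} then treated symbols depending on the first block of a reduced word, and Mei, Ricard and Xu \cite{MRX} those depending on the first $d$ blocks. Cotlar identities have since been developed for groups acting on trees \cite{GPX} and for graph products \cite{LX26}. The purpose of this article is to simplify the proof of the main results of \cite{MRX}, for which we know of no argument in the literature other than the original one.

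\medskip

We first state these results. Let $\F_\infty$ be the free group on $g_1,g_2,\dots$, let $\lambda$ be its left regular representation and $\widehat\F_\infty$ its von Neumann algebra. Write $g\in\F_\infty$ as $g_{i_1}^{k_1}\cdots g_{i_n}^{k_n}$ with nonzero exponents and distinct consecutive indices, and put $k_l=0$ for $l>n$. For $m:\Z^d\to\mathbb C$ set
$$M_m(\lambda(g))=m(k_1,\dots,k_d)\,\lambda(g).$$

\begin{thm}[\cite{MRX}]\label{main1}
Let $1<p<\infty$. If $T_m$ is completely bounded on $L_p(\T^d)$, for instance if \eqref{HM} holds, then
$$\|M_m\|_{\cb(L_p(\widehat\F_\infty))}\lesssim_{p,d}\|T_m\|_{\cb(L_p(\T^d))}.$$
\end{thm}

This comes by transference from a statement about rotations. For a family $z=(z_{j,i})_{1\le j\le d,\,i\ge1}$ in $\T$, set
$$\alpha_z(\lambda(g))=\Big(\prod_{j\le\min(d,n)}z_{j,i_j}^{k_j}\Big)\lambda(g).$$

\begin{thm}[\cite{MRX}]\label{main2}
For $1<p<\infty$ we have $\sup_z\|\alpha_z\|_{\cb(L_p(\widehat\F_\infty))}\lesssim_{p,d}1$.
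\end{thm}

Both theorems rest on a result about free products. Let $(\A,\tau)$ be the free product of tracial von Neumann algebras $(\A_i,\tau_i)_{i\in I}$, amalgamated over a common subalgebra $\B$. Let $\E$ be the trace preserving conditional expectation onto $\B$, and $\mathring\A_i=\A_i\cap\ker\E$. A \emph{reduced word} is a product $a_1\cdots a_n$ with $n\ge1$, $a_l\in\mathring\A_{i_l}$ and $i_l\ne i_{l+1}$.

Fix $1<p<\infty$. We call a family of linear maps $T_i:\A_i\to L_2(\A_i)\cap L_p(\A_i)$ \emph{admissible with constant $\kappa$} if each $T_i$ is $\B$-bimodular, $\E T_i$ vanishes on $\mathring\A_i$, and
$$\kappa=\sup_{i\in I}\big(\|T_i\|_{\cb(L_p(\A_i))}+\|T_i\|_{\cb(L_2(\A_i))}\big)<\infty.$$
Given $d$ such families $(T_{j,i})_{i\in I}$, let $T^{Ld}$ be the identity on $\B$ and put
$$T^{Ld}(a_1\cdots a_n)=T_{1,i_1}(a_1)\cdots T_{s,i_s}(a_s)\,a_{s+1}\cdots a_n,\qquad s=\min(d,n),$$
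on reduced words. The product is taken in the algebra of measurable operators. The main theorem is the following.

\begin{thm}[\cite{MRX}]\label{main3}
Let $1<p<\infty$, and let $(T_{j,i})_{i\in I}$ be admissible with constant $\kappa_j$ for $1\le j\le d$. Then $T^{Ld}$ has a completely bounded extension to $L_p(\A)$, and
$$\|T^{Ld}\|_{\cb(L_p(\A))}\lesssim_{p,d}1+\kappa_1+\kappa_1\kappa_2+\dots+\kappa_1\cdots\kappa_d.$$
On the span of the words of length at least $d$, the last term alone suffices.
\end{thm}

When all $\kappa_j\ge1$ this is the bound $\kappa_1\cdots\kappa_d$ written in \cite{MRX}. Some such normalization is implicit there, since $T^{Ld}$ fixes $\B$ however small the $\kappa_j$ are.

\medskip

The original proof moves the first letter of each word into a free copy of its algebra by a Cotlar argument, derives a length reduction formula, and inducts on the position of the letter. We keep this plan, which is due to Mei, Ricard and Xu. To carry it out they use the main theorem of \cite{MR17} and the paraproducts built from it, the bounds of Ricard and Xu \cite{RX06} for the length projections, Theorems B and C of Junge, Parcet and Xu \cite{JPX07}, and $L_p$-norms on tensor products of Hilbert modules. Two observations let us do without all of these.

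The first concerns the square function $\sR(x)=\sum_i\E_{\A_i}(x_ix_i^*)$, where $x_i$ is the part of $x$ that begins in $\A_i$. It is the only part of $xx^*$ for which Cotlar's identity fails, and it can be bounded directly. For free groups, essentially the same remainder was isolated in \cite{MX19}, where it is estimated by means of \cite{MR17}.

The second is that, once the first letter has been moved, the upper estimate in the length reduction formula at the exponent $p$ follows from the easy lower estimate at the exponent $r$ given by $\frac1p+\frac1r=\frac12$. One multiplies by a test element of $L_r$ and computes in $L_2$. This replaces the appeal to \cite{JPX07}.

\medskip

Section~\ref{prelim} fixes notation, and section~\ref{square} contains the estimate of $\sR$. Theorem~\ref{main3} is proved in section~\ref{products}, and the two results on free groups in section~\ref{groups}. We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c$, and $A\simeq B$ if also $B\lesssim A$. Subscripts list the parameters on which $c$ may depend. It never depends on the algebras or on $I$.

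%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For H\"older's inequality, duality and interpolation of noncommutative $L_p$-spaces, see \cite{PX03}. Finite rectangular matrices over $L_p(\M)$ are normed by means of ${\rm Tr}\otimes\tau$. Thus $\|u\|_p^2$ equals $\|uu^*\|_{p/2}$ for a row and $\|u^*u\|_{p/2}$ for a column. Linear maps act on matrices entry by entry, and $\|T\|_{\cb(L_p(\M))}$ is the least $c$ such that $\|T(u)\|_p\le c\|u\|_p$ for all such matrices \cite[Lemma~1.7]{Pi98}. We write $\E_{\mathcal N}$ for the trace preserving conditional expectation onto a subalgebra $\mathcal N$.

Let $\mathring\W$ be the span of the reduced words. The $*$-algebra $\W=\B\oplus\mathring\W$ is dense in $L_q(\A)$ for $q<\infty$. By freeness, $\E$ vanishes on $\mathring\W$, and reduced words with different index sequences are orthogonal in $L_2(\A)$. An element of $\W$ involves finitely many algebras, so in proving inequalities we may and do assume that $I$ is finite.

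Let $L_i$ be the orthogonal projection of $L_2(\A)$ onto the closed span of the reduced words that begin in $\A_i$. These projections are $\B$-bimodular, preserve $\W$ and add up to $1-\E$. By concatenation,
\begin{equation}\label{create}
\mathring\A_i\cdot\ker L_i\subset\operatorname{ran}L_i .
\end{equation}
So $\tau(auv^*)=0$ for $a\in\mathring\A_i$ and $u,v\in\ker L_i$, which means that
\begin{equation}\label{tails}
\E_{\A_i}(uv^*)=\E(uv^*),\qquad u,v\in\ker L_i .
\end{equation}
It follows that for $c\in\A_i$ and $x\in L_2(\A)$,
\begin{equation}\label{off}
\|c\,(1-L_i)x\|_2=\|\E(c^*c)^{1/2}(1-L_i)x\|_2\le\|\E(c^*c)^{1/2}x\|_2 .
\end{equation}

Splitting off first letters, we can write any $x,y\in\mathring\W$ as
\begin{equation}\label{dec}
x=\sum_i\ba_i\bb_i,\qquad y=\sum_i\bc_i\bd_i,
\end{equation}
where $\ba_i,\bc_i$ are finite rows over $\mathring\A_i$ and $\bb_i,\bd_i$ are columns over $\W\cap\ker L_i$. Then $L_ix=\ba_i\bb_i$.

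We need one standard fact on modular maps.

\begin{lemma}\label{mod}
Let $\M$ be $\A$ or one of the $\A_i$, and let $S$ be a bounded $\B$-bimodular map on $L_2(\M)$. For every matrix $u$ over $\M$,
$$\E(S(u)^*S(u))\le\|S\|^2\,\E(u^*u)\quad\text{and}\quad\E(S(u)S(u)^*)\le\|S\|^2\,\E(uu^*).$$
\end{lemma}

\begin{proof}
For every column $\beta$ over $\B$,
$$\tau\big(\beta^*\E(S(u)^*S(u))\beta\big)=\|S(u\beta)\|_2^2\le\|S\|^2\|u\beta\|_2^2=\|S\|^2\,\tau\big(\beta^*\E(u^*u)\beta\big).$$
This is the first inequality. The second is symmetric.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A square function}\label{square}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $x,y\in L_2(\A)$ define
$$\sR_i(x,y)=\E_{\A_i}\big(L_ix\,(L_iy)^*\big),\qquad\sR(x,y)=\sum_i\sR_i(x,y).$$
We abbreviate $\sR(x,x)$ to $\sR(x)$, and do the same for other sesquilinear maps. For $x,y$ as in \eqref{dec}, formula \eqref{tails} gives
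\begin{equation}\label{R}
\sR_i(x,y)=\ba_i\,\E(\bb_i\bd_i^*)\,\bc_i^* .
\end{equation}
Also $\E\sR(x)=\E(xx^*)$ for $x\in\mathring\W$, because the ranges of the $L_i$ are orthogonal $\B$-modules.

The next two lemmas use the splitting $1=L_i+(1-L_i)$, which is familiar from Voiculescu's norm inequality for free sums \cite{Vo98}; see also \cite{RX06}.

\begin{lemma}\label{diag}
For $1\le q\le\infty$ and $x,y\in\A$,
$$\Big(\sum_i\|\sR_i(x,y)\|_q^q\Big)^{1/q}\le4\,\|x\|_{2q}\|y\|_{2q},$$
with a supremum on the left if $q=\infty$.
\end{lemma}

\begin{proof}
For $q=1$ the left side is at most $\sum_i\|L_ix\|_2\|L_iy\|_2\le\|x\|_2\|y\|_2$. For $q=\infty$, let $c,e\in\A_i$. By \eqref{off},
$$\|c\,L_ix\|_2\le\|cx\|_2+\|\E(c^*c)^{1/2}x\|_2\le2\|c\|_2\|x\|_\infty .$$
Hence
$$|\tau(c\,\sR_i(x,y)\,e^*)|\le\|c\,L_ix\|_2\,\|e\,L_iy\|_2\le4\|c\|_2\|e\|_2\|x\|_\infty\|y\|_\infty,$$
that is, $\|\sR_i(x,y)\|_\infty\le4\|x\|_\infty\|y\|_\infty$. Now apply bilinear complex interpolation \cite[Theorem~4.4.1]{BL76} to the map $(x,y)\mapsto(\sR_i(x,y^*))_i$, with values in $L_q(\oplus_i\A_i)$.
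\end{proof}

The following Rosenthal inequality for positive free variables is known in much greater generality \cite{JPX07,JX08}. Here it follows at once from the previous lemma at the conjugate exponent.

\begin{lemma}\label{pos}
Let $1\le q<\infty$ and let $h_i\in L_q(\A_i)$ be positive. Then
$$\Big\|\sum_ih_i\Big\|_q\le2\,\Big\|\sum_i\E h_i\Big\|_q+8\,\Big(\sum_i\|h_i\|_q^q\Big)^{1/q}.$$
\end{lemma}

\begin{proof}
By density we can take the $h_i$ bounded. For $\zeta\in\A$, \eqref{off} yields
\begin{align*}
\tau(\zeta^*h_i\zeta)&\le2\|h_i^{1/2}(1-L_i)\zeta\|_2^2+2\|h_i^{1/2}L_i\zeta\|_2^2\\
&\le2\,\tau(\zeta^*\E(h_i)\zeta)+2\,\tau(h_i\,\sR_i(\zeta)).
\end{align*}
Sum over $i$, use H\"older's inequality and Lemma~\ref{diag} at the conjugate exponent $q'$, and take the supremum over $\|\zeta\|_{2q'}\le1$.
\end{proof}

With $h_i=\sR_i(x)$, the two lemmas give $\|\sR(x)\|_q\le34\|x\|_{2q}^2$ for $x\in\mathring\W$. By polarization and homogeneity,
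\begin{equation}\label{Rbound}
\|\sR(x,y)\|_q\lesssim\|x\|_{2q}\|y\|_{2q},\qquad x,y\in\mathring\W,\quad1\le q<\infty .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps on amalgamated free products}\label{products}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Decoupling the first letter}

For $x,y\in\mathring\W$ put
$$x\diamond y=xy^*-\sR(x,y).$$
In this modified product one of the two outer letters always survives.

\begin{lemma}\label{survive}
Let $x=a_1\cdots a_n$ and $y=c_1\cdots c_m$ be reduced words. Then $x\diamond y$ is a sum of reduced words, each of which has its first letter in $a_1\B$ or its last letter in $\B c_1^*$.
\end{lemma}

\begin{proof}
Let $a_1\in\mathring\A_i$ and $c_1\in\mathring\A_k$, so that $\sR(x,y)=\delta_{ik}\,\E_{\A_i}(xy^*)$. Note that $\E_{\A_i}$ kills reduced words of length at least $2$. If $a_n$ and $c_m$ come from different algebras, then $x\diamond y=xy^*$ is a word of the required kind. Otherwise write $x=x_0a_n$, $y=y_0c_m$ and $\beta=\E(a_nc_m^*)$. Then
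$$xy^*=x_0(a_nc_m^*-\beta)y_0^*+x_0\beta y_0^*.$$
If $n=m=1$, then $x\diamond y=0$. If exactly one of $n,m$ equals $1$, both terms on the right are of the required kind, and $\sR(x,y)=0$ by \eqref{R}. If $n,m>1$, the first term is of the required kind and is killed by $\E_{\A_i}$. So $x\diamond y$ is the sum of this term and $(x_0\beta)\diamond y_0$, and we conclude by induction on $n$.
\end{proof}

Let $\sigma$ be a trace preserving $*$-automorphism of $\A$ which fixes $\B$ pointwise and satisfies $\sigma^2=\Id$ and $\sigma(\A_i)=\A_i$ for all $i$. Then $\E\sigma=\E$. Let $H$ be the identity on $\B$, and put $Hx=\sum_i\sigma(\ba_i)\bb_i$ for $x$ as in \eqref{dec}. By \eqref{R},
\begin{equation}\label{equiv}
\sR(Hx)=\sigma(\sR(x)).
\end{equation}
Taking traces shows that $H$ is well defined on $\W$ and isometric for the $L_2$-norm. It applies $\sigma$ to the first letter of a word, while $H^\op x=(Hx^*)^*$ applies $\sigma$ to the last letter. These two maps commute.

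\begin{prop}\label{flip}
For $2\le p<\infty$ and $x\in\W$ we have $\|Hx\|_p\simeq_p\|x\|_p$.
\end{prop}

\begin{proof}
Let $x,y$ be as in Lemma~\ref{survive}, with $\sigma(a_1)=\varepsilon a_1$ and $\sigma(c_1)=\delta c_1$ for some signs $\varepsilon,\delta$. Each word produced by that lemma is killed by $H-\varepsilon$ or by $H^\op-\delta$. Hence $(H-\varepsilon)(H^\op-\delta)(x\diamond y)=0$, which is the Cotlar identity
$$Hx\diamond Hy=H(x\diamond Hy)+H^\op(Hx\diamond y)-HH^\op(x\diamond y).$$
Since $\sigma^2=\Id$, such words span $\mathring\W$, so the identity holds for all $x,y\in\mathring\W$. Together with \eqref{equiv} it gives
$$Hx\,(Hx)^*=\sigma(\sR(x))+H(x\diamond Hx)+H^\op(Hx\diamond x)-HH^\op(x\diamond x).$$
Let $\gamma_q\ge1$ be the common norm of $H$ and $H^\op$ on $(\W,\|\cdot\|_q)$, and suppose that it is finite. By \eqref{Rbound} and H\"older's inequality,
$$\|Hx\|_{2q}^2\lesssim\gamma_q\|x\|_{2q}\|Hx\|_{2q}+\gamma_q^2\|x\|_{2q}^2,\qquad x\in\mathring\W.$$
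As $H$ fixes $\B$ and $\E$ is contractive, it follows that $\gamma_{2q}\lesssim\gamma_q$. Starting from $\gamma_2=1$ we bound $\gamma_p$ for $p=2^k$, and then for all $2\le p<\infty$ by interpolation. The reverse inequality holds because $H^2=\Id$.
\end{proof}

As in \cite{MRX}, we apply this in a doubled algebra. Let $\A'$ be a copy of $\A$ with the same subalgebra $\B$, and write $a'$ for the copy of $a$. By associativity of the free product,
$$\A*_\B\A'=*_{i\in I,\,\B}\,(\A_i*_\B\A_i').$$
Use Proposition~\ref{flip} for the product on the right, with $\sigma$ exchanging the two copies. For $x$ as in \eqref{dec} and $2\le p<\infty$ we get
\begin{equation}\label{decouple}
\|x^\sharp\|_p\simeq_p\|x\|_p,\qquad\text{where}\quad x^\sharp=\sum_i\ba_i'\bb_i .
\end{equation}

\subsection{A formula for the norm}

The column counterpart of $\sR$ is
\begin{equation}\label{C}
\sC(x,y)=\E_\A\big((x^\sharp)^*y^\sharp\big)=\sum_i\bb_i^*\,\E(\ba_i^*\bc_i)\,\bd_i ,
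\end{equation}
for $x,y$ as in \eqref{dec}. The second equality holds because $\E_\A=\E$ on $\A'$. Clearly $\tau\sC(x)=\tau\sR(x)=\|x\|_2^2$. Let $\br_i$ be the row $\ba_i\,\E(\bb_i\bb_i^*)^{1/2}$, and let $\bu$ be the column obtained by stacking the columns $\E(\ba_i^*\ba_i)^{1/2}\,\bb_i$. Then
\begin{equation}\label{factor}
\sR_i(x)=\br_i\br_i^*,\qquad\sC(x)=\bu^*\bu .
\end{equation}
By joining rows and padding columns with zeros, we can arrange that $\bc_i=\ba_i$ in \eqref{dec}. Then $\sC(x,y)=\bu^*\bv$, where $\bv$ is the column attached to $y$. So H\"older's inequality gives
\begin{equation}\label{CS}
\|\sC(x,y)\|_2\le\|\sC(x)\|_{p/2}^{1/2}\,\|\sC(y)\|_{r/2}^{1/2},\qquad\tfrac1p+\tfrac1r=\tfrac12 .
\end{equation}

The next theorem is a variant of the length reduction formulas of \cite{JPX07} and \cite{MRX}.

\begin{thm}\label{norm}
For $2<p<\infty$ and $x\in\mathring\W$,
$$\|x\|_p^2\simeq_p\|\sC(x)\|_{p/2}+\|\sR(x)\|_{p/2}.$$
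\end{thm}

\begin{proof}
The lower estimate for $\|x\|_p$ consists of \eqref{Rbound} and
\begin{equation}\label{Cbound}
\|\sC(x)\|_{p/2}\le\|x^\sharp\|_p^2\lesssim_p\|x\|_p^2 .
\end{equation}
Note that \eqref{Cbound} is now available in every free product and for every exponent in $(2,\infty)$.

For the upper estimate, view $\A*_\B\A'$ as the free product of the $2|I|$ algebras $\A_i,\A_i'$. There $\sC(x^\sharp)=\sC(x)$ and $\sR(x^\sharp)=\sR(x)'$, so by \eqref{decouple} we may replace $x$ by $x^\sharp$. In other words, we may assume that $x=\sum_{i\in J}\ba_i\bb_i$ for some $J\subset I$, and that all letters occurring in the $\bb_i$ have indices outside $J$.

Let $\frac1p+\frac1r=\frac12$, so that $2<r<\infty$. Take $\zeta\in\W$ with $\|\zeta\|_r\le1$, and write $y=\zeta-\E\zeta$ as in \eqref{dec}. Using \eqref{create} twice, we find
$$(1-L_i)(\ba_i^*\zeta)=(1-L_i)(\ba_i^*\bc_i\bd_i)=\E(\ba_i^*\bc_i)\,\bd_i .$$
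Therefore
\begin{equation}\label{split}
x^*\zeta=\sC(x,y)+\sum_{i\in J}\bb_i^*\eta_i,\qquad\text{where}\quad\eta_i=L_i(\ba_i^*\zeta).
\end{equation}
By \eqref{CS}, and by \eqref{Cbound} for $y$ at the exponent $r$,
$$\|\sC(x,y)\|_2^2\lesssim_p\|\sC(x)\|_{p/2}.$$
To treat the sum in \eqref{split}, let $i,k\in J$. The entries of $(\bb_i\bb_k^*-\E(\bb_i\bb_k^*))\eta_k$ are sums of reduced words whose first index is outside $J$, and those of $\E(\bb_i\bb_k^*)\eta_k$ lie in the range of $L_k$. Hence
$$\tau(\eta_i^*\bb_i\bb_k^*\eta_k)=\delta_{ik}\,\|\E(\bb_i\bb_i^*)^{1/2}\eta_i\|_2^2=\delta_{ik}\,\|L_i(\br_i^*\zeta)\|_2^2 .$$
Summing over $i$ and $k$, we obtain
$$\Big\|\sum_{i\in J}\bb_i^*\eta_i\Big\|_2^2\le\sum_{i\in J}\|\br_i^*\zeta\|_2^2=\tau(\zeta^*\sR(x)\zeta)\le\|\sR(x)\|_{p/2}.$$
This finishes the proof, since $\|x\|_p$ is the supremum of $\|x^*\zeta\|_2$ over all such $\zeta$.
\end{proof}

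\begin{rk}\label{closure}
Let $K_i$ be the closure of $\W\cap\ker L_i$ in $L_p(\A)$. For $p\ge2$ we may allow in \eqref{dec} either that the $\ba_i$ have entries in the $L_p$-closure of $\mathring\A_i$, or that the $\bb_i$ have entries in $K_i$. We then define $\sR_i(x)$ and $\sC(x)$ by the right sides of \eqref{R} and \eqref{C}. By H\"older's inequality, $x\in L_p$ and $\sR_i(x),\sC(x)\in L_{p/2}$ depend continuously on these entries. So Theorem~\ref{norm} and the equalities $\tau\sC(x)=\tau\sR(x)=\|x\|_2^2$ remain true.
\end{rk}

\subsection{Maps of one letter and the proof of Theorem~\ref{main3}}

Let $(T_i)_{i\in I}$ be admissible with constant $\kappa$, and let $j\ge1$. We let $T^{(j)}$ vanish on $\B$ and on the reduced words of length less than $j$. On the other reduced words we put
$$T^{(j)}(a_1\cdots a_n)=a_1\cdots a_{j-1}\,T_{i_j}(a_j)\,a_{j+1}\cdots a_n .$$
This prescription is $\B$-bimodular and sends $\W\cap\ker L_i$ into $K_i$.

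\begin{thm}\label{one}
For $1<p<\infty$ the map $T^{(j)}$ is well defined, and $\|T^{(j)}\|_{\cb(L_p(\A))}\lesssim_{p,j}\kappa$.
\end{thm}

\begin{proof}
Replacing $\B$ and $\A_i$ by $\mathbb M_n(\B)$ and $\mathbb M_n(\A_i)$ replaces $\A$ by $\mathbb M_n(\A)$ and does not change $\kappa$. So for each $j$ it is enough to bound the ordinary norm.

Suppose first that $p\ge2$. We use induction on $j$, and show at the same time that $T^{(j)}$ has norm at most $\kappa$ on $L_2(\A)$. As $T^{(j)}$ vanishes on $\B$, we only need to consider $x=\sum_i\ba_i\bb_i$ as in \eqref{dec}. Let $\br_i$ and $\bu$ be as in \eqref{factor}.

If $j=1$, put $y=\sum_iT_i(\ba_i)\bb_i$. By modularity $\sR_i(y)=T_i(\br_i)T_i(\br_i)^*$. Lemma~\ref{mod} and the complete boundedness of $T_i$ on $L_p$ give
$$\sC(y)\le\kappa^2\sC(x),\qquad\E\sR_i(y)\le\kappa^2\,\E\sR_i(x),\qquad\|\sR_i(y)\|_{p/2}\le\kappa^2\|\sR_i(x)\|_{p/2}.$$
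By Lemmas~\ref{pos} and \ref{diag}, the last two inequalities imply $\|\sR(y)\|_{p/2}\le34\,\kappa^2\|x\|_p^2$.

If $j\ge2$, put $S=T^{(j-1)}$ and $y=\sum_i\ba_iS(\bb_i)$. By modularity $\sC(y)=S(\bu)^*S(\bu)$. Lemma~\ref{mod} and the induction hypothesis give
$$\sR(y)\le\kappa^2\sR(x),\qquad\|\sC(y)\|_{p/2}\lesssim_{p,j}\kappa^2\|\sC(x)\|_{p/2}.$$

In both cases, taking traces yields $\|y\|_2\le\kappa\|x\|_2$. Thus $y$ depends only on $x$, the map $T^{(j)}:x\mapsto y$ is well defined, and the claim on $L_2$ holds. For $p>2$, Theorem~\ref{norm} and Remark~\ref{closure} give $\|y\|_p\lesssim_{p,j}\kappa\|x\|_p$.

Now let $p<2$. The map $T^{(j)}$ is well defined by the case $p=2$. Let $S_i$ be the adjoint of $T_i(\Id-\E)$ on $L_2(\A_i)$. By duality, $(S_i)$ is admissible for the exponent $p'$ with constant at most $2\kappa$. We claim that
$$\tau\big(y^*\,T^{(j)}x\big)=\tau\big((S^{(j)}y)^*x\big),\qquad x,y\in\W.$$
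By orthogonality, it suffices to check this for reduced words $x=uav$ and $y=\tilde uc\tilde v$ with the same index sequence and with $j$-th letters $a,c\in\mathring\A_i$. Put $\beta=\E(\tilde u^*u)$ and $\gamma=\E(v\tilde v^*)$. By \eqref{tails}, the two sides are $\tau(c^*\beta\,T_i(a)\gamma)$ and $\tau(S_i(c)^*\beta a\gamma)$. These agree because $T_i$ is bimodular. The result for $p$ therefore follows from the result for $p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $T_j^{(k)}$ be the map of the $k$-th letter built from the family $(T_{j,i})_i$, extended to $L_p(\A)$. These maps preserve each $K_i$. For $a\in\mathring\A_i$ and $b\in K_i$ we have
$$T_j^{(1)}(ab)=T_{j,i}(a)\,b,\qquad T_j^{(k)}(ab)=a\,T_j^{(k-1)}(b)\quad(k\ge2).$$
Indeed this holds for $b\in\W\cap\ker L_i$, and we can pass to the limit in measure. So $U_n=T_1^{(1)}\cdots T_n^{(n)}$ satisfies
$$U_n(ab)=T_{1,i}(a)\cdot T_2^{(1)}\cdots T_n^{(n-1)}(b).$$
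By induction on $n$, the map $U_n$ agrees with $T^{Ln}$ on the words of length at least $n$.

Let $Q_n$ be the projection onto the span of these words. It is the map $T^{(n)}$ built from $T_i=\Id$. With $U_0=Q_0=\Id$, we have on $\W$
$$T^{Ld}=U_d+\sum_{n=0}^{d-1}U_n(Q_n-Q_{n+1}).$$
By Theorem~\ref{one}, $\|U_n\|_\cb\lesssim_{p,n}\kappa_1\cdots\kappa_n$ and $\|Q_n\|_\cb\lesssim_{p,n}1$. Both assertions follow.
\end{proof}

\begin{rk}
We have made no attempt to optimize constants. In particular, the use of the exponent $r$ makes our constant in Theorem~\ref{norm} grow as $p$ decreases to $2$.
\end{rk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multipliers on free groups}\label{groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The passage to free groups is the transference argument \cite{CW76} used in \cite{MX19,MRX}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{main2}]
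Take $\B=\mathbb C$, and let $\A_i\cong L_\infty(\T)$ be generated by $\lambda(g_i)$. Let $T_{j,i}$ be the rotation by $z_{j,i}$. It preserves the trace and is completely isometric on every $L_q(\T)$. Since $T^{Ld}=\alpha_z$, Theorem~\ref{main3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For $z\in\T^d$, let $\alpha_z$ correspond to the family $z_{j,i}=z_j$. Let $x$ be a matrix over $\mathbb C[\F_\infty]$. Then $f(z)=\alpha_z(x)$ is a trigonometric polynomial, and $T_mf(z)=\alpha_z(M_mx)$. As $\alpha_z^{-1}=\alpha_{\bar z}$, Theorem~\ref{main2} reduces the desired bound to
\begin{equation}\label{vector}
\int_{\T^d}\|T_mf(z)\|_p^p\,dz\le\|T_m\|_\cb^p\int_{\T^d}\|f(z)\|_p^p\,dz .
\end{equation}
Since $\F_\infty$ is countable and residually finite, it has finite quotients $\pi_n$ such that each $g\ne e$ satisfies $\pi_n(g)\ne e$ for all large $n$. Let each quotient act by its regular representation, with the normalized trace. For a matrix $y$ over $\mathbb C[\F_\infty]$, the operators $\pi_n(y^*y)$ are uniformly bounded and their moments converge to those of $y^*y$. Hence $\|\pi_n(y)\|_p\to\|y\|_p$. Inequality \eqref{vector} holds for the matrix valued functions $\pi_n(f)$ by the definition of the cb-norm, and so for $f$ by dominated convergence.

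It remains to recall why \eqref{HM} makes $T_m$ completely bounded on the torus. We quote the completely bounded form of the classical theorem: if $\widetilde m\in C^{[d/2]+1}(\mathbb R^d)$ and $|\xi|^{|\alpha|}\partial^\alpha\widetilde m(\xi)$ is bounded for $|\alpha|\le[\frac d2]+1$, then the restriction of $\widetilde m$ to $\Z^d$ is a completely bounded multiplier on $L_p(\T^d)$ for $1<p<\infty$. See \cite[Theorem~A and the abelian case stated after it]{JMP14}.

A standard construction (cf.\ \cite[Chapter~4]{RT10}) provides such an extension of $m$. Choose $\theta\in C_c^\infty((-1,1)^d)$ whose integer translates add up to $1$, and define Schwartz functions
$$\phi_\alpha(\xi)=\int\theta(t)\prod_{l=1}^d\Big(\frac{2\pi{\rm i}\,t_l}{e^{2\pi{\rm i}t_l}-1}\Big)^{\alpha_l}e^{2\pi{\rm i}\,t\cdot\xi}\,dt .$$
Then $\phi_0(k)=\delta_{k,0}$ on $\Z^d$ and $\partial^\alpha\phi_0=\Delta^\alpha\phi_\alpha$. Thus $\widetilde m(\xi)=\sum_km(k)\phi_0(\xi-k)$ extends $m$. Summation by parts and \eqref{HM} give
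$$\partial^\alpha\widetilde m(\xi)=\sum_k\Delta^\alpha m(k)\,\phi_\alpha(\xi-k)=O\big((1+|\xi|)^{-|\alpha|}\big)$$
for $|\alpha|\le[\frac d2]+1$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL76} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CW76} R.~Coifman and G.~Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1976.

\bibitem{Co55} M.~Cotlar, A unified theory of Hilbert transforms and ergodic theorems, \emph{Rev. Mat. Cuyana} 1 (1955), 105--167.

\bibitem{GPX} A.~Gonz\'alez-P\'erez, J.~Parcet and R.~Xia, Noncommutative Cotlar identities for groups acting on tree-like structures, arXiv:2209.05298.

\bibitem{Ha79} U.~Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} 50 (1979), 279--293.

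\bibitem{JMP14} M.~Junge, T.~Mei and J.~Parcet, Smooth Fourier multipliers on group von Neumann algebras, \emph{Geom. Funct. Anal.} 24 (2014), 1913--1980.

\bibitem{JPX07} M.~Junge, J.~Parcet and Q.~Xu, Rosenthal type inequalities for free chaos, \emph{Ann. Probab.} 35 (2007), 1374--1437.

\bibitem{JX08} M.~Junge and Q.~Xu, Noncommutative Burkholder/Rosenthal inequalities II: applications, \emph{Israel J. Math.} 167 (2008), 227--282.

\bibitem{LX26} X.-Q.~Lu and R.~Xia, Hilbert transforms on graph products of finite von Neumann algebras, arXiv:2607.00194.

\bibitem{MR17} T.~Mei and \'E.~Ricard, Free Hilbert transforms, \emph{Duke Math. J.} 166 (2017), 2153--2182.

\bibitem{MRX} T.~Mei, \'E.~Ricard and Q.~Xu, A H\"ormander-Mikhlin multiplier theory for free groups and amalgamated free products of von Neumann algebras, \emph{Adv. Math.} 403 (2022); arXiv:2103.04368.

\bibitem{MX19} T.~Mei and Q.~Xu, Free Fourier multipliers associated with the first segment, arXiv:1909.06879.

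\bibitem{Pi98} G.~Pisier, Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps, \emph{Ast\'erisque} 247 (1998).

\bibitem{PX03} G.~Pisier and Q.~Xu, Non-commutative $L^p$-spaces, in \emph{Handbook of the geometry of Banach spaces}, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{RX06} \'E.~Ricard and Q.~Xu, Khintchine type inequalities for reduced free products and applications, \emph{J. Reine Angew. Math.} 599 (2006), 27--59.

\bibitem{RT10} M.~Ruzhansky and V.~Turunen, \emph{Pseudo-differential operators and symmetries}, Birkh\"auser, 2010.

\bibitem{Vo98} D.~Voiculescu, A strengthened asymptotic freeness result for random matrices with applications to free entropy, \emph{Internat. Math. Res. Notices} (1998), no.~1, 41--63.

\end{thebibliography}

\end{document}
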